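\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}

\title{Adversarial Disagreement in Networks by Completing a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaitonde, Kleinberg, and Tardos studied an adversary who plants internal opinions of Euclidean norm at most $R$ in a network, aiming to maximize the disagreement that survives the Friedkin-Johnsen dynamics. Their main theorem says that this disagreement never exceeds $R^2/4$, and that in a connected network every nontrivial eigenspace of the Laplacian is optimal for some scaling of the edge weights. Their proof diagonalizes the objective and then maximizes a rational function by calculus.

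We obtain both assertions, together with the exact set of optimizers, by completing one square in the equilibrium equation. The argument uses no eigenbasis, no variational characterization of eigenvalues, and no derivative. It also explains the theorem: the adversary reaches $R^2/4$ exactly when it spends its whole budget and the dynamics halve every opinion. Since nothing is diagonalized, the bound and its equality case carry over to Eulerian directed graphs.
\end{abstract}

\section{Introduction}

Talking to our neighbors moves our views toward theirs, but seldom all the way. The model of Friedkin and Johnsen \cite{FJ} captures this by adding a fixed \emph{internal} opinion to the averaging process of DeGroot \cite{DeGroot}. Each node repeatedly averages its internal opinion with the opinions its neighbors express, and the process settles at an equilibrium in which neighbors typically still disagree.

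\medskip
\noindent\textbf{Discord on a Budget.}
Gaitonde, Kleinberg, and Tardos \cite{GKT} asked how much of this disagreement an outside actor can create by choosing the internal opinions within a ball of radius $R$. The network enters the question twice. A heavy edge makes a difference of opinion count for more, but it also makes that difference harder to sustain. Their main result \cite[Theorem 3.1]{GKT} describes the balance between these effects. No network allows more than $R^2/4$. Moreover, when the weights of a connected network are multiplied by a parameter $t>0$, each nontrivial Laplacian eigenspace is the best attack for some $t$.

The proof in \cite{GKT} has three steps. The variational characterization of eigenvalues reduces the problem to finding the top eigenspace of $(I+L)^{-1}L(I+L)^{-1}$, where $L$ is the Laplacian. This matrix is then diagonalized in an eigenbasis of $L$. Finally, the function $x/(1+x)^2$ is differentiated to locate its peak, to which any nonzero eigenvalue can be moved by scaling. That proof is already short, but we show that none of the three steps is needed.

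\subsection{Our Results}

\textbf{An Identity for Disagreement.}
Instead of eliminating the equilibrium $\bz$ in favor of the internal opinions $\bs$, we keep both vectors and eliminate the \emph{graph}. The equilibrium equation shows that the disagreement is
\begin{equation*}
\bz^T(\bs-\bz)=\tfrac14\|\bs\|^2-\|\bz-\tfrac12\bs\|^2 .
\end{equation*}
The first term on the right gives the bound $R^2/4$. The second vanishes when $\bz=\bs/2$, which is the eigenvector equation $L\bs=\bs/t$. This is the entire argument, and it is written out in Section \ref{sec:dis}. The later sections give further consequences, on which the proof does not depend.

\medskip
\noindent\textbf{Directed Networks.}
Directed graphs are proposed in \cite{GKT} as a direction for further work, with their weaker spectral structure noted as a difficulty. The identity does not use that structure. In Section \ref{sec:directed} we show that the bound and its equality case hold for every Eulerian directed graph, and we give two examples marking the limits of this extension.

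\subsection{Related Work}

The theorem is due to Gaitonde, Kleinberg, and Tardos \cite{GKT}, and theirs is the only earlier proof of it that we know. Their paper also treats other objectives, network defense, and pairs of graphs, which we do not revisit. The method of diagonalizing, differentiating, and rescaling appears earlier in the price of anarchy analysis of Bindel, Kleinberg, and Oren \cite{BKO}. Those authors also singled out Eulerian graphs as a well-behaved directed class, and Example \ref{ex:star} uses their star. Adversaries who may alter only a limited number of opinions are studied by Chen and R\'acz \cite{CR} and by Tu, Neumann, and Gionis \cite{TNG}.

Closest to our argument are two known identities for the equilibrium. Musco, Musco, and Tsourakakis \cite{MMT} use $\|\bz\|^2+\bz^TL\bz=\bs^T\bz$, for mean-zero $\bs$, to simplify their polarization-disagreement index. Chen, Lijffijt, and De Bie \cite{CLD}, who also study worst-case internal opinions, observe the conservation law
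\begin{equation*}
\|\bz\|^2+2\bz^TL\bz+\|\bs-\bz\|^2=\|\bs\|^2;
\end{equation*}
see also \cite[Claim 2.2]{CM}. Our identity is a rearrangement of either one.

The completed square is itself classical in other fields. It underlies Minty's correspondence between monotone operators and nonexpansive maps \cite{Minty}. It is also the computation behind the maximum power transfer theorem for circuits (see \cite{Desoer,NN} for multiport versions), and the electrical reading of opinion equilibria is well known \cite{GS}. Our contribution is the observation that this square, with its equality case, proves the whole theorem of \cite{GKT}, including the assertion about eigenspaces.

\section{Preliminaries}

\textbf{Notation and Background.}
Let $G=(V,E,w)$ be an undirected graph on $n$ nodes with positive edge weights, and put $w(u,v)=0$ for non-edges. We write $\|\cdot\|$ for the Euclidean norm. The Laplacian $L$ is defined by
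\begin{equation}
\label{eq:lap}
(L\bx)(u)=\sum_{v}w(u,v)\big(\bx(u)-\bx(v)\big).
\end{equation}
It is symmetric, and
\begin{equation*}
\bx^TL\bx=\sum_{\{u,v\}\in E}w(u,v)\big(\bx(u)-\bx(v)\big)^2\geq 0.
\end{equation*}
To state the theorem, list the eigenvalues of $L$ as $0=\lambda_1\leq\dots\leq\lambda_n$ and set
\begin{equation*}
V_i=\{\bx\in\mathbb{R}^n:\ \|\bx\|=1,\ L\bx=\lambda_i\bx\}.
\end{equation*}
If $G$ is connected, then $\bx^TL\bx$ vanishes only on constant vectors, so $\lambda_i>0$ for $i>1$.

\medskip
\noindent\textbf{Friedkin-Johnsen Dynamics.}
Multiply all edge weights by $t>0$, so that the Laplacian becomes $tL$. Given internal opinions $\bs\in\mathbb{R}^n$, the equilibrium $\bz$ satisfies
\begin{equation*}
\bz(u)=\frac{\bs(u)+t\sum_v w(u,v)\bz(v)}{1+t\sum_v w(u,v)}\qquad\text{for all }u\in V,
\end{equation*}
or equivalently
\begin{equation}
\label{eq:fj}
\bz+tL\bz=\bs.
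\end{equation}
This equation has exactly one solution, because $\bx^T(I+tL)\bx\geq\|\bx\|^2$ makes $I+tL$ invertible.

\section{Adversarial Optimization at Equilibrium}

We use the measure of disagreement from \cite{MMT,GKT}.

\begin{defn}
The \emph{disagreement} induced by $\bs$ at scale $t$ is
\begin{equation*}
\mathcal{D}_t(\bs)=\bz^T(tL)\bz=\bs^T(I+tL)^{-1}(tL)(I+tL)^{-1}\bs,
\end{equation*}
where $\bz$ solves \eqref{eq:fj}. An adversary with budget $R>0$ solves
\begin{equation}
\label{eq:adv}
\max_{\bs\in\mathbb{R}^n:\ \|\bs\|\leq R}\mathcal{D}_t(\bs).
\end{equation}
The problem on the unscaled graph is the case $t=1$.
\end{defn}

\subsection{Disagreement}
\label{sec:dis}

The following is Theorem 3.1 of \cite{GKT}. We include in the statement the equality case and the exact set of optimizers, which appear there within the proof.

\begin{thm}[Gaitonde, Kleinberg, and Tardos]
\label{thm:main}
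For any graph $G$, any $t>0$, and any $\bs$ with $\|\bs\|\leq R$,
\begin{equation*}
\mathcal{D}_t(\bs)\leq \frac{R^2}{4},
\end{equation*}
with equality if and only if $\|\bs\|=R$ and $tL\bs=\bs$. If $G$ is connected and $i>1$, then for $t=1/\lambda_i$ the set of optimizers of \eqref{eq:adv} is exactly $R\cdot V_i$.
\end{thm}

\begin{proof}
By \eqref{eq:fj} we have $tL\bz=\bs-\bz$, so
\begin{equation}
\label{eq:square}
\mathcal{D}_t(\bs)=\bz^T(\bs-\bz)=\frac{\|\bs\|^2}{4}-\Big\|\bz-\frac{\bs}{2}\Big\|^2\leq\frac{R^2}{4}.
\end{equation}
Equality holds if and only if $\|\bs\|=R$ and $\bz=\bs/2$. The latter says that $\bs/2$ solves \eqref{eq:fj}, that is, $tL\bs=\bs$. For $t=1/\lambda_i$, the bound is therefore attained precisely on the nonempty set $R\cdot V_i$.
\end{proof}

The proof can be read one node at a time. The disagreement is the sum over nodes of $\bz(u)\big(\bs(u)-\bz(u)\big)$, the part of its internal opinion that $u$ keeps times the part that it gives up. Two numbers with a given sum have the largest product when they are equal, so the adversary would like every node to keep exactly half. An opinion vector that is merely rescaled by the dynamics is an eigenvector, and $t$ decides which eigenspace is rescaled by one half. This is why the middle of the spectrum matters as much as its ends.

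In electrical terms, give each edge conductance $tw(u,v)$, and join each node $u$ through a unit resistor to a source at potential $\bs(u)$. Then $\bz$ is the vector of node potentials, and $\mathcal{D}_t(\bs)$ is the power dissipated in the edges. The condition $\bz=\bs/2$ is the usual condition for a matched load.

\subsection{Intermediate Scales}

Theorem \ref{thm:main} is now fully proved. The proof in \cite{GKT} also records the optimal value when $1/t$ is not an eigenvalue. For completeness, we recover that value by expanding the square in \eqref{eq:square} in an eigenbasis. This is the only place where we use one.

\begin{corollary}
Let $G$ be connected with $n\geq2$, and let $t>0$. The optimizers of \eqref{eq:adv} are the vectors of length $R$ in the span of those $V_i$, $i>1$, for which $|\ln(t\lambda_i)|$ is smallest. For any such $i$, the optimal value is $R^2\,t\lambda_i/(1+t\lambda_i)^2$.
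\end{corollary}

\begin{proof}
Write $\bs=\sum_i c_i\bv_i$ with orthonormal $\bv_i\in V_i$. Then $\bz=\sum_i c_i\bv_i/(1+t\lambda_i)$, and \eqref{eq:square} gives
\begin{equation*}
\mathcal{D}_t(\bs)=\frac14\sum_i(1-\rho_i^2)\,c_i^2,
\qquad\text{where }\rho_i=\frac{|1-t\lambda_i|}{1+t\lambda_i}.
\end{equation*}
Here $\rho_1=1$, while $\rho_i=\tanh\big(\tfrac12|\ln(t\lambda_i)|\big)<1$ for $i>1$. Subject to $\sum_i c_i^2\leq R^2$, the sum is largest exactly when the whole budget is placed on the indices with smallest $\rho_i$. Finally, $1-\rho_i^2=4t\lambda_i/(1+t\lambda_i)^2$.
\end{proof}

Thus the adversary picks the eigenvalue nearest to $1/t$ on a logarithmic scale. As $t$ grows, it visits the eigenspaces from the top down, switching whenever $1/t$ is the geometric mean of two consecutive distinct positive eigenvalues.

\section{Directed Networks}
\label{sec:directed}

Now let $w(u,v)\geq0$ be the weight that $u$ places on $v$, with no symmetry assumed. Define $L$ by \eqref{eq:lap}. The equilibrium equation is still \eqref{eq:fj}, and it has a unique solution because $I+tL$ is strictly diagonally dominant. We measure disagreement by
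\begin{equation*}
\mathcal{D}_t(\bs)=\frac t2\sum_{u,v}w(u,v)\big(\bz(u)-\bz(v)\big)^2,
\end{equation*}
where the sum is over ordered pairs. For symmetric weights this agrees with the earlier definition. The graph is \emph{Eulerian} if $\sum_v w(u,v)=\sum_v w(v,u)$ for every $u$.

The Laplacian of such a graph need not have an orthonormal eigenbasis, so the diagonalization argument no longer applies. Completing the square still works.

\begin{thm}
\label{thm:euler}
For any Eulerian directed graph, any $t>0$, and any $\bs$ with $\|\bs\|\leq R$, we have $\mathcal{D}_t(\bs)\leq R^2/4$, with equality if and only if $\|\bs\|=R$ and $tL\bs=\bs$. In particular, if $\lambda$ is a positive real eigenvalue of $L$, then the optimizers at $t=1/\lambda$ are exactly the real $\lambda$-eigenvectors of length $R$.
\end{thm}

\begin{proof}
Applying $a(a-b)=\frac12(a-b)^2+\frac12(a^2-b^2)$ to each ordered pair gives
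\begin{equation*}
\bz^T(tL)\bz=\mathcal{D}_t(\bs)+\frac t2\sum_u\bz(u)^2\sum_v\big(w(u,v)-w(v,u)\big).
\end{equation*}
The inner sums vanish in an Eulerian graph. Hence \eqref{eq:square} holds, and the equality case follows as in the proof of Theorem \ref{thm:main}.
\end{proof}

The first example below shows that the Eulerian hypothesis cannot simply be dropped. The second shows that, even in an Eulerian graph, the optimal attack need not change with $t$.

\begin{example}
\label{ex:star}
Following \cite{BKO}, let $n-1$ leaves each place weight $1$ on a center that listens to nobody. Take $t=1$, and let $\bs$ be $R$ at the center and $0$ elsewhere. The equilibrium is $R$ at the center and $R/2$ at each leaf. Thus $\mathcal{D}_1(\bs)=(n-1)R^2/8$, which is unbounded in $n$.
\end{example}

\begin{example}
On the directed cycle of even length $n\geq4$ with unit weights, $(L\bz)(u)=\bz(u)-\bz(u+1)$, so $\|L\bz\|^2=2\bz^TL\bz$. Expanding $\|\bs\|^2=\|\bz+tL\bz\|^2$ gives, for nonconstant $\bz$,
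\begin{equation*}
\frac{\|\bs\|^2}{\mathcal{D}_t(\bs)}=2(1+t)+\frac{\|\bz\|^2}{t\,\bz^TL\bz}.
\end{equation*}
Since $\bz^TL\bz=2\|\bz\|^2-\frac12\sum_u\big(\bz(u)+\bz(u+1)\big)^2$, this ratio is smallest exactly when $\bz(u+1)=-\bz(u)$ for all $u$. In that case $\bs=(1+2t)\bz$. So for every $t>0$, the only optimizers are the two alternating vectors of length $R$.
\end{example}

\section{Discussion and Open Problems}

Both the constant $1/4$ and the role of the whole spectrum come from one fact: disagreement at equilibrium is the inner product of two vectors that sum to the adversary's seed. This relies on measuring disagreement along the same edges that carry influence. It does not by itself settle the mixed-graph problems of \cite{GKT}, where the two sets of edges differ.

Two questions about directed graphs seem natural. By Theorem \ref{thm:euler}, an Eulerian graph with no positive real eigenvalue never lets the adversary reach $R^2/4$. Which combinatorial features determine how close the adversary can come at the best scale? And beyond the Eulerian case, which classes of directed graphs admit a bound independent of both their size and the scale $t$?

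\end{document}
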